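\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\pD}{\partial\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}_\Lambda}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Prescribed curvatures on the disk without a mass bound]{Blow-up analysis of conformal metrics of the disk with prescribed curvatures and no bound on the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study blowing-up sequences of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures. Nothing is assumed on the area, the length, the Morse index or the signs of the curvatures. We prove that either the sequence forms a single boundary bubble, or all its blow-up points lie in an explicit set, which is empty for an open and dense set of curvatures. For such curvatures, the theorem of Jevnikar, L\'opez-Soriano, Medina and Ruiz therefore holds without its hypothesis of bounded mass. As an application, we extend the existence theorem of Ruiz to negative and sign-changing curvatures.
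\end{abstract}

\maketitle

\section{Introduction}

The Nirenberg problem asks which functions on the sphere are Gaussian curvatures of conformal metrics. Since the conformal group is not compact, solutions may concentrate, and the existence theory depends on knowing where this can happen, see \cite{CGY}. The corresponding question on the unit disk is to find a metric $e^u|dz|^2$ with Gaussian curvature $K$ and boundary geodesic curvature $h$, that is, to solve
\begin{equation}\label{P}
\begin{cases}
-\Delta u=2Ke^u&\text{in }\D,\\
\partial_\nu u+2=2he^{u/2}&\text{on }\pD.
\end{cases}
\end{equation}
Every solution satisfies the Gauss--Bonnet identity
\begin{equation}\label{GB}
\int_\D Ke^u+\int_{\pD}he^{u/2}=2\pi .
\end{equation}
For positive curvatures this bounds the \emph{mass}
$$m(u):=\int_\D e^u+\int_{\pD}e^{u/2}.$$
In general it does not, since large terms of opposite signs may cancel.

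We consider sequences $u_n\in C^2(\oD)$ of solutions of
\begin{equation}\label{Pn}
\begin{cases}
-\Delta u_n=2K_ne^{u_n}&\text{in }\D,\\
\partial_\nu u_n+2=2h_ne^{u_n/2}&\text{on }\pD,
\end{cases}
\qquad
\begin{array}{l}K_n\to K\text{ in }C^2(\oD),\\ h_n\to h\text{ in }C^2(\pD).\end{array}
\end{equation}
The sequence is \emph{blowing-up} if $\max u_n\to+\infty$, and its singular set is
$$\cS:=\{p\in\oD:\ u_n(z_n)\to+\infty\text{ for some }z_n\to p\}.$$
Let $H$ be the harmonic extension of $h$, and set
\begin{gather*}
\Gamma_+:=\{p\in\pD:\ K(p)>0,\text{ or }K(p)\le0\text{ and }h(p)>\sqrt{-K(p)}\},\\
\Phi:=H+\sqrt{H^2+K}.
\end{gather*}
The function $\Phi$ is positive and $C^1$ near $\Gamma_+$. For constant curvatures $K=k$, $h=\eta$ with $\Gamma_+=\pD$, the solutions of \eqref{P} are
\begin{equation}\label{bubble}
U_{k,\eta,a}(z)=2\log\frac{2\phi\,(1-|a|^2)}{\phi^2|1-\bar az|^2+k|z-a|^2},\qquad \phi=\eta+\sqrt{\eta^2+k},\quad a\in\D .
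\end{equation}
Blow-up with bounded mass was described by Jevnikar, L\'opez-Soriano, Medina and Ruiz.

\begin{theoremA}[{\cite[Theorem 1.1]{JLMR}}]
Let $u_n$ be a blowing-up sequence of solutions of \eqref{Pn} with $m(u_n)\le C$. Then, up to a subsequence, $\cS=\{p\}$ and:
\begin{enumerate}
\item[i)] $p\in\Gamma_+$;
\item[ii)] there are $a_n\in\D$, $a_n\to p$, such that $u_n-U_{k_n,\eta_n,a_n}\to0$ in $C^{0,\alpha}(\oD)$ for all $\alpha\in(0,1/2)$, where $k_n=K_n(a_n/|a_n|)$ and $\eta_n=h_n(a_n/|a_n|)$;
\item[iii)] $\nabla\Phi(p)=0$.
\end{enumerate}
\end{theoremA}

Solutions of this kind were constructed in \cite{BMP}. Ruiz \cite{Ruiz} used Theorem A to compute the Leray--Schauder degree of \eqref{P} when $K,h\ge0$ and one of them is strictly positive. Further existence results for positive curvatures are given in \cite{Struwe,LLLZ}.

Much less is known when the mass may diverge. For $K<0$, L\'opez-Soriano, Malchiodi and Ruiz \cite[Theorem 1.4]{LMR} proved on any compact surface that $\cS\subset\{\mathfrak D\ge1\}$, where $\mathfrak D=h/\sqrt{|K|}$. They also showed that the normalized area concentrates on $\{\mathfrak D\geq 1,\ \mathfrak D_\tau=0\}$. Under a bound on the Morse index, they obtained that $\cS$ consists of finitely many points with $\mathfrak D>1$ and of points with $\mathfrak D=1$, $\mathfrak D_\tau=0$. They asked whether the index bound is needed, and whether the two kinds of points can coexist. The recent existence results of \cite{LRR} for $K<0$ rely on index bounds, and the lack of a general blow-up description is named there as the obstacle to a degree argument. For sign-changing $K$ there are a priori estimates on closed surfaces \cite{CL,DLR}, but we know of none for \eqref{P}.

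The purpose of this paper is to treat all sequences \eqref{Pn}. Define $\cZ:=\cZ_1\cup\cZ_2\cup\cZ_3$, where
\begin{align*}
\cZ_1&:=\{p\in\D:\ K(p)=0,\ \nabla K(p)=0\},\\
\cZ_2&:=\{p\in\pD:\ K(p)=0,\ h(p)K_\tau(p)=0\},\\
\cZ_3&:=\{p\in\pD:\ K(p)<0,\ h(p)=\sqrt{-K(p)},\ (h^2+K)_\tau(p)=0\}.
\end{align*}
Our main result is the following.

\begin{theorem}\label{main}
Let $u_n$ be any blowing-up sequence of solutions of \eqref{Pn}. Up to a subsequence, exactly one of the following holds.
\begin{enumerate}
\item[(A)] The mass is bounded, $\cS=\{p\}$, and i), ii), iii) of Theorem A hold.
\item[(B)] $\emptyset\ne\cS\subset\cZ$, and $\int_{B_r(p)}e^{u_n}\to+\infty$ for every $p\in\cS$ and $r>0$.
\end{enumerate}
In particular, if $\cZ=\emptyset$, then Theorem A holds with no assumption on the mass.
\end{theorem}

The condition $\cZ=\emptyset$ is open in $C^2(\oD)\times C^2(\pD)$. It is also dense, by Sard's theorem, since it can be achieved by adding small constants to $K$ and $h$. The next result adds two situations in which the mass is bounded although $\cZ$ may be large. We write $K^-=\max\{-K,0\}$.

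\begin{theorem}\label{compact}
Let $u_n$ solve \eqref{Pn}, and assume one of the following:
\begin{enumerate}
\item[(H1)] $\cZ=\emptyset$;
\item[(H2)] $\min_{\pD}h>\max_{\oD}\sqrt{K^-}$;
\item[(H3)] $K_n\equiv0$ for all $n$, and all zeros of $h$ are simple.
\end{enumerate}
Then $m(u_n)$ is bounded. If moreover $\nabla\Phi\ne0$ on $\Gamma_+$, then $u_n$ is bounded in $C^{2,\alpha}(\oD)$ for all $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}\label{exist}
Let $K\in C^2(\oD)$ and $h\in C^2(\pD)$ satisfy (H1) or (H2). Assume that $\Gamma_+=\pD$, that $\nabla\Phi\neq0$ on $\pD$, and that $\nabla\Phi/|\nabla\Phi|:\pD\to\mathbb S^1$ has nonzero degree. Then \eqref{P} has a solution.
\end{theorem}

\begin{remarks}\rm $ $
\begin{enumerate}
\item If $K>0$, then $\cZ=\emptyset$ for every $h$.
\item If $K<0$, then $\cZ=\{\mathfrak D=1,\ \mathfrak D_\tau=0\}$. So, for \eqref{Pn}, both questions of \cite{LMR} are answered: no index bound is needed, and the two kinds of blow-up points never coexist.
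\item None of $\cZ_1,\cZ_2,\cZ_3$ can be omitted from (B), see the Appendix. We do not claim that every point of $\cZ$ is a possible blow-up point.
\item Theorem \ref{exist} contains the existence theorem of \cite{Ruiz}. It also contains \cite[Theorem 1.1]{LRR}, which assumes that $K<0$, that $\min_{\pD}h>\max_{\pD}\sqrt{|K|}$, and that $\Phi_\nu$ has a fixed strict sign on $\{\Phi_\tau=0\}$; in that case the degree is $1$. It does not contain the mountain-pass theorem of \cite{LRR}, which allows $\Gamma_+\ne\pD$.
\end{enumerate}
\end{remarks}

Our starting point is that a solution truncated from above has a Laplacian bounded in $L^1$, however large its mass is. This is a form of Kato's inequality, which was used for sign-changing curvatures in \cite{DLR}. We combine it with the conformal group and let the level of truncation vary. This gives a version of the Brezis--Merle lemma \cite{BM} in which a small flux through one level replaces a small mass. It follows that if a bubble of finite mass appears at one point, then the total mass is bounded. The remaining blow-up points are located by a Pohozaev identity, as in \cite{LMR,JLMR}. To localize that identity, we prove that $\cS$ contains no arc of a regular nodal line of $K$.

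Section \ref{s2} contains the estimates for truncated solutions and other preliminaries. In Section \ref{s3} we find the profiles of a sequence with diverging mass, and in Section \ref{s4} we prove Theorem \ref{main}. Theorems \ref{compact} and \ref{exist} are proved in Section \ref{s5}. The Appendix contains examples.

\medskip
{\bf Notations.} We identify $\R^2$ with $\mathbb C$, and $\tau=iz$ is the tangent vector to $\pD$. For $p\in\oD$ we write $B_r(p)=\{z\in\oD:|z-p|<r\}$ and $S_r(p)=\{z\in\oD:|z-p|=r\}$. The mean of $\varphi$ over $\pD$ is $\av{\varphi}$. Constants $C$ may change from line to line, and subscripts show additional dependence.

\section{Preliminaries}\label{s2}

Let $\cM$ be the set of functions $u\in C^2(\oD)$ that solve \eqref{P} for some continuous $K,h$ with $|K|,|h|\le\Lambda$. All constants may depend on $\Lambda$. If $f$ is a conformal automorphism of $\D$ and $u\in\cM$, then $u\circ f+2\log|f'|$ belongs to $\cM$. It has curvatures $K\circ f$, $h\circ f$ and the same mass as $u$.

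\subsection{Truncated solutions}

Let $G(z,w)=-\frac1{2\pi}\log\big(|z-w|\,|1-z\bar w|\big)$ be the Neumann Green function, so that for $\varphi\in C^2(\oD)$
\begin{equation}\label{green}
\varphi(z)=\av{\varphi}-\int_\D G(z,\cdot)\Delta\varphi+\int_{\pD}G(z,\cdot)\partial_\nu\varphi .
\end{equation}
Since $|z-w|\le|1-z\bar w|\le2$, we have $-C\le G\le C-\frac1\pi\log|z-w|$ and $|\nabla_zG|\le C/|z-w|$.

Fix a smooth concave function $\theta$ with $\theta(s)=s$ for $s\le0$, which is constant for $s\ge1$. For $u\in\cM$ and $t\in\R$ define
$$u^t:=t+\theta(u-t),\qquad \mu^t:=-\theta''(u-t)|\nabla u|^2\ge0 .$$
Then $\min\{u,t\}\le u^t\le\min\{u,t+1\}$, and $u^t$ is nondecreasing in $t$. On $\{u\le t\}$ we have $u^t=u$ and $\mu^t=0$. Moreover,
\begin{equation}\label{trunc}
-\Delta u^t=\mu^t+f^t\ \text{ in }\D,\qquad \partial_\nu u^t=g^t-2\theta'(u-t)\ \text{ on }\pD,
\end{equation}
where $f^t=2\theta'(u-t)Ke^u$ and $g^t=2\theta'(u-t)he^{u/2}$. Since $u\le u^t+1$ wherever $\theta'(u-t)\neq0$,
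\begin{equation}\label{fg}
|f^t|\le Ce^{u^t}\le Ce^t,\qquad |g^t|\le Ce^{u^t/2}\le Ce^{t/2}.
\end{equation}

\begin{lemma}\label{basic}
Let $u\in\cM$ and $t\in\R$.
\begin{enumerate}
\item[a)] $\int_\D\mu^t\le4\pi+C(e^t+e^{t/2})$.
\item[b)] $u^t(z)=\av{u^t}+\int_\D G(z,\cdot)\mu^t+R(z)$, with $|R|\le C_t$ and $|\nabla R(z)|\le C_t\log\frac2{1-|z|}$. In particular $u^t\ge\av{u^t}-C_t$, and the norms of $u^t-\av{u^t}$ in $L^1(\D)$ and $L^1(\pD)$ are at most $C_t$.
\item[c)] If $u\le t$ in $B_{2r}(p)$, then $|u-\av{u^t}|\le C_{t,r}$ and $|\nabla u(z)|\le C_{t,r}\log\frac2{1-|z|}$ in $B_r(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating \eqref{trunc} and using \eqref{fg} and $0\le\theta'\le1$ gives a). Then b) follows from \eqref{green} and the bounds on $G$. In c) we have $u=u^t$ and $\mu^t=0$ in $B_{2r}(p)$, so a) and b) apply.
\end{proof}

\subsection{A small flux lemma}

The next lemma assumes no bound on the mass. Its proof runs the argument of \cite{BM} together with a continuity method in the level of truncation.

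\begin{lemma}\label{flux}
There is $\e_0=\e_0(\Lambda)>0$ with the following property. Let $u\in\cM$, $p\in\oD$ and $t\in\R$, and suppose that
$$r\le\e_0,\qquad re^{t/2}\le\e_0,\qquad \int_{B_r(p)}\mu^t\le\e_0,\qquad u<t\ \text{ on }S_r(p).$$
Then $u\le t+2$ in $B_r(p)$.
\end{lemma}

\begin{proof}
Write $B=B_r(p)$ and $I=B\cap\pD$. For $s\ge t$, let $\varphi_s=u^s-u^t$ in $B$ and $\varphi_s=0$ elsewhere. This function is nonnegative and vanishes near $S_r(p)$, so it belongs to $C^2(\oD)$. Let $\lambda_s$ be the signed measure with densities $-\Delta\varphi_s$ in $\D$ and $\partial_\nu\varphi_s$ on $\pD$. Set
$$N(s)=|\lambda_s|(\oD),\qquad M(s)=\int_Be^{u^s}+\int_Ie^{u^s/2}.$$
Since $\lambda_s(\oD)=0$, \eqref{trunc} and \eqref{fg} give $\int_B\mu^s\le\int_B\mu^t+CM(s)+Cr$. Hence
\begin{equation}\label{NM}
N(s)\le C(\e_0+M(s)).
\end{equation}

Choose $z_0\in S_{2r}(p)$. Since $\varphi_s(z_0)=0$, \eqref{green} gives
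\begin{equation}\label{rep}
\varphi_s(z)=\int\big(G(z,w)-G(z_0,w)\big)\,d\lambda_s(w).
\end{equation}
For $z,w\in B$ we have $r\le|z_0-w|\le3r$, and $|1-z\bar w|$ and $|1-z_0\bar w|$ differ by at most $3r$. It follows that
$$\frac18\le\frac{|z_0-w|\,|1-z_0\bar w|}{|z-w|\,|1-z\bar w|}\le\frac{15r^2}{|z-w|^2}.$$
Therefore, with $\ell(z,w)=\log\frac{8r}{|z-w|}$,
\begin{equation}\label{GG}
G(z,w)-G(z_0,w)\ge-1,\qquad |G(z,w)-G(z_0,w)|\le\frac{\ell(z,w)}\pi .
\end{equation}
If $0<N(s)\le\pi/4$, Jensen's inequality yields
$$e^{2\varphi_s(z)}\le\int\Big(\frac{8r}{|z-w|}\Big)^{1/2}\frac{d|\lambda_s|(w)}{N(s)},\qquad z\in B .$$
Thus, whenever $N(s)\le\pi/4$,
\begin{equation}\label{expo}
\int_Be^{2\varphi_s}\le Cr^2,\qquad\int_Ie^{2\varphi_s}\le Cr .
\end{equation}
As $u^s\le t+1+\varphi_s$, this implies $M(s)\le C(r^2e^t+re^{t/2})\le C\e_0$.

Take $\e_0$ small. By \eqref{NM}, the inequality $M(s)\le\sqrt{\e_0}$ implies $N(s)\le\pi/4$, and hence $M(s)\le C\e_0<\sqrt{\e_0}$. Since $M$ is continuous and $M(t)\le C\e_0$, we conclude that \eqref{expo} holds for all $s\ge t$.

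Finally take $s\ge\max\{t,\max u\}$, so that $u^s=u$ and $\mu^s=0$. By the first inequality in \eqref{GG}, the term $-\mu^t$ contributes at most $\e_0$ to \eqref{rep}. By Cauchy--Schwarz and \eqref{expo}, for $z\in B$,
\begin{align*}
\varphi_s(z)&\le\e_0+C\int_Be^u\ell(z,\cdot)+C\int_I(1+e^{u/2})\ell(z,\cdot)\\
&\le\e_0+C(r^2e^t+r+re^{t/2})\le1 .
\end{align*}
Hence $u=u^t+\varphi_s\le t+2$ in $B$.
\end{proof}

We need two consequences of this lemma.

\begin{lemma}\label{remove}
Let $v_n\in\cM$ and $q\in\pD$. If $v_n$ converges locally uniformly in $\oD\setminus\{q\}$ to a bounded function $v$, then $v_n$ is uniformly bounded from above in $\oD$.
\end{lemma}

\begin{proof}
It suffices to prove the bound along a subsequence. Fix $t>\sup v$. By Lemma \ref{basic} a), we may assume that the densities $\mu^t_n$ associated with $v_n$ converge weakly to $\beta\delta_q$ for some $\beta\ge0$. By Lemma \ref{basic} c), $\av{v_n^t}$ is bounded. Then Lemma \ref{basic} b) gives $v(z)\ge\beta G(z,q)-C$ for $z\ne q$. Since $v$ is bounded, $\beta=0$. So Lemma \ref{flux} applies to $v_n$ in $B_r(q)$, for a fixed small $r$ and all large $n$.
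\end{proof}

\begin{lemma}\label{lower}
Let $u_n\in\cM$ and $t\in\R$, and suppose that $\mu_n^t\rightharpoonup\mu$ as measures on $\oD$. Let $p\in\cS\cap\D$ satisfy $\mu(\{p\})=0$. Then there is $r>0$ such that $u_n^t\ge t-1$ in $B_r(p)$ for all large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} b), for small $r$,
$$\limsup_{n\to\infty}\frac1r\int_{B_{2r}(p)}|\nabla u_n^t|\le C\int\frac{r}{r+|w-p|}\,d\mu(w)+C_{t,p}\,r .$$
The right-hand side tends to $0$ with $r$. So for fixed small $r$ and large $n$ there is $\rho_n\in(r,2r)$ such that the oscillation of $u^t_n$ on $S_{\rho_n}(p)$ is at most $1/2$.

If $r$ is small, the first three hypotheses of Lemma \ref{flux} hold in $B_{\rho_n}(p)$ for large $n$. Its conclusion fails, because $p\in\cS$. Hence $u_n\ge t$ at some point of $S_{\rho_n}(p)$, and $u^t_n\ge t-1/2$ on the whole circle. Since $-\Delta u_n^t\ge-Ce^t$, the minimum principle gives $u_n^t\ge t-1/2-Cr^2e^t\ge t-1$ in $B_{\rho_n}(p)$.
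\end{proof}

\subsection{The limit problem in the half-plane}

All solutions of the limit problem were classified by G\'alvez and Mira \cite{GM} by means of a holomorphic quadratic differential. We use the same differential to give a direct proof of the case we need. We write $w=x+iy$.

\begin{lemma}\label{class}
Let $K_0,h_0\in\R$, and let $V$ be a smooth function on $\overline{\R^2_+}$ with
$$-\Delta V=2K_0e^V\ \text{ in }\R^2_+,\qquad \partial_\nu V=2h_0e^{V/2}\ \text{ on }\partial\R^2_+,$$
and $-C-4\log|w+i|\le V(w)\le C$. Then either $V+4\log|w+i|$ is bounded, or
$$K_0\le0,\qquad h_0=\sqrt{-K_0},\qquad V=-2\log(h_0y+c)\quad\text{for some }c>0.$$
\end{lemma}

\begin{proof}
Let $W=e^{-V/2}$ and $P=V_{ww}-\frac12V_w^2$. The equation gives $P_{\bar w}=0$, and we have
\begin{equation}\label{W}
\tfrac14(W_{xx}-W_{yy})-\tfrac i2W_{xy}=W_{ww}=-\tfrac12PW .
\end{equation}
The boundary condition reads $W_y=h_0$. So $W_{xy}=0$ and $P$ is real on $\R$, and $P$ extends by reflection to an entire function.

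Since $e^V$ is bounded and $|V|\le C\log(2+|w|)$, local elliptic estimates on balls of unit size give $|\nabla V|^2+|\nabla^2V|\le C\log^2(2+|w|)$. Hence $P$ is a real constant. By \eqref{W}, $W=A(x)+B(y)$, and $A''+2PA=B''-2PB$ is constant. Recall that $1/C\le W\le C|w+i|^2$.

Suppose $P\ne0$. Moving a constant from $A$ to $B$, we may assume $A''=-2PA$ and $B''=2PB$. If $P>0$, then $A$ has a zero, and the growth bound forces $B(y)\to0$ as $y\to\infty$. If $P<0$, then the growth bound forces $A\equiv0$, and $B$ has a zero in $(0,\infty)$. Both cases contradict $W\ge1/C$.

Thus $P=0$ and $W=a|w|^2+b'x+by+c$, with $a\ge0$. If $a>0$, the first alternative holds. If $a=0$, positivity gives $b'=0$, $b\ge0$ and $c>0$. In that case $h_0=W_y=b$ and $K_0=W\Delta W-|\nabla W|^2=-b^2$.
\end{proof}

\subsection{A localized Pohozaev identity}

Let $\chi\in C^\infty(\oD)$. Let $X$ be either the field $iz$, or a constant field; in the second case assume that $\chi$ has compact support in $\D$. Then $DX$ is antisymmetric and $\chi X$ is tangent to $\pD$. Multiplying \eqref{P} by $\chi\,X\cdot\nabla u$ and integrating by parts, we obtain
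\begin{multline}\label{poh}
\int_\D X\cdot\nabla(\chi K)\,e^u+2\int_{\pD}(\chi h)_\tau e^{u/2}\\
=\int_{\pD}\chi_\tau u+\frac14\int_\D\Big(|\nabla u|^2X\cdot\nabla\chi-2(\nabla u\cdot\nabla\chi)(X\cdot\nabla u)\Big).
\end{multline}
Multiplying by $\chi$ instead,
\begin{equation}\label{test}
\int_\D\chi Ke^u+\int_{\pD}\chi he^{u/2}=\frac12\int_\D\nabla u\cdot\nabla\chi+\int_{\pD}\chi .
\end{equation}

\section{A blow-up analysis}\label{s3}

\subsection{Interior points}

We use the following result of Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS}. Suppose that $-\Delta u_n=2K_ne^{u_n}$ in a planar disk $\Omega$, where $K_n\ge0$ converges in $C^0(\overline\Omega)$ and $\int_\Omega e^{u_n}\le C$. Suppose also that $u_n$ is not locally bounded from above. Then, along a subsequence, there are finitely many blow-up points, $u_n\to-\infty$ locally uniformly away from them, and $2K_ne^{u_n}$ converges to a sum of Dirac masses at these points, with weights in $8\pi\{1,2,\dots\}$.

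\begin{proposition}\label{interior}
Let $u_n\in\cM$ and $p\in\D$. Suppose that the Gaussian curvatures $K_n$ converge uniformly near $p$ to a function that does not vanish at $p$. Then $u_n$ is uniformly bounded from above near $p$.
\end{proposition}

\begin{proof}
If $K_n\le-c<0$ in a small ball $B_r(p)$, the maximum principle gives $e^{u_n}\le4r^2c^{-1}(r^2-|z-p|^2)^{-2}$ there.

Suppose now that $K_n\ge c>0$ in $B_r(p)$. Let $\zeta\in C_c^\infty(B_r(p))$ be equal to $1$ near $p$. We have $|\Delta(\zeta^4)|\le C\zeta^2$ and $0\le u_n-u_n^0\le u_n^+\le2e^{u_n/2}$. By Lemma \ref{basic} b),
\begin{align*}
2c\int_\D\zeta^4e^{u_n}&\le-\int_\D(u_n-u_n^0)\Delta(\zeta^4)-\int_\D(u_n^0-\av{u_n^0})\Delta(\zeta^4)\\
&\le C\Big(\int_\D\zeta^4e^{u_n}\Big)^{1/2}+C .
\end{align*}
So the area is bounded near $p$. If the conclusion fails, the result quoted above gives a subsequence and a small ball $B\Subset\D$ such that $u_n\to-\infty$ near $\partial B$ and $\liminf\int_B2K_ne^{u_n}\ge8\pi$. For any fixed $t$ and large $n$ we have $u_n^t=u_n$ near $\partial B$, and therefore
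$$\int_B2K_ne^{u_n}=-\int_{\partial B}\partial_\nu u_n^t=\int_B(\mu_n^t+f_n^t)\le4\pi+C(e^t+e^{t/2}).$$
This is a contradiction if $t$ is sufficiently negative.
\end{proof}

\subsection{Sequences with diverging mass}

In the rest of this section and in the next one, $u_n$ solves \eqref{Pn} and
\begin{equation}\label{div}
m(u_n)\to+\infty .
\end{equation}
We pass to a subsequence for which $\sup_Uu_n$ has a limit in $[-\infty,+\infty]$ for every $U$ in a countable base of $\oD$. Then $\cS$ is compact and nonempty, and it does not change along further subsequences. Moreover, $u_n$ is bounded from above on compact subsets of $\oD\setminus\cS$. Set
$$\cN:=\{p\in\oD:K(p)=0\}\cup\{p\in\pD:\ K(p)<0,\ h(p)=\sqrt{-K(p)}\}.$$

\begin{proposition}\label{profile}
If $p\in\cS$, then $p\in\cN$ and $\int_{B_r(p)}e^{u_n}\to+\infty$ for every $r>0$.
\end{proposition}

\begin{proof}
It is enough to prove this along a subsequence. We begin with a standard selection of points. Take $z_n\to p$ with $u_n(z_n)\to+\infty$, and put $\rho_n=e^{-u_n(z_n)/4}$. Let $y_n$ maximize $(\rho_n-|z-z_n|)e^{u_n(z)/2}$ on the closure of $B_{\rho_n}(z_n)$. Put $\delta_n=e^{-u_n(y_n)/2}$ and $d_n=\rho_n-|y_n-z_n|$. Then $y_n\to p$, $\delta_n\to0$, $d_n/\delta_n\to+\infty$, and
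\begin{equation}\label{select}
u_n\le-2\log\delta_n+2\log2\quad\text{in }B_{d_n/2}(y_n).
\end{equation}

\medskip
\emph{Case 1: $(1-|y_n|)/\delta_n\to+\infty$.} Let $f_n(z)=\frac{z+y_n}{1+\bar y_nz}$ and $v_n=u_n\circ f_n+2\log|f_n'|\in\cM$. Then $v_n(0)=2\log\frac{1-|y_n|^2}{\delta_n}\to+\infty$. The curvatures $K_n\circ f_n$ converge locally uniformly in $\D$ to a function whose value at $0$ is $K(p)$. By Proposition \ref{interior}, $K(p)=0$.

Now set $V_n(w)=u_n(y_n+\delta_nw)+2\log\delta_n$. We have $V_n(0)=0$. On any compact subset of $\R^2$, $V_n\le2\log2$ for large $n$, and $\Delta V_n\to0$ uniformly. By the Harnack inequality, a subsequence converges locally uniformly to an entire harmonic function bounded from above, hence to $0$. Thus the area of $B_r(p)$ diverges.

\medskip
\emph{Case 2: $(1-|y_n|)/\delta_n$ is bounded.} Then $p\in\pD$. Define
\begin{gather*}
\psi_n(w)=\frac{y_n}{|y_n|}\,\frac{2i-\delta_nw}{2i+\delta_nw},\qquad\kappa(z)=i\,\frac{1-z}{1+z},\\
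V_n=u_n\circ\psi_n+2\log|\psi_n'|,\qquad v_n=V_n\circ\kappa+2\log|\kappa'| .
\end{gather*}
The map $\psi_n\circ\kappa$ is an automorphism of $\D$, so $v_n\in\cM$ and $m(v_n)=m(u_n)$. For $w=\kappa(z)$ we have
\begin{equation}\label{vV}
v_n(z)=V_n(w)+4\log|w+i|-2\log2 .
\end{equation}
The points $w_n=\psi_n^{-1}(y_n)$ are bounded and $V_n(w_n)\to0$. By \eqref{select}, on any compact subset of $\overline{\R^2_+}$ we have $V_n\le2$ for large $n$.

Thus $v_n$ is locally bounded from above in $\oD\setminus\{-1\}$, and bounded at the points $\kappa^{-1}(w_n)$, which stay away from $-1$. By Lemma \ref{basic} c), $\av{v_n^t}$ is bounded for every large fixed $t$, and $v_n$ is bounded in $W^{1,4}_{loc}(\oD\setminus\{-1\})$. By Lemma \ref{basic} b), for one such $t$,
$$v_n\ge v_n^t\ge-C\quad\text{in all of }\oD .$$
Hence, along a subsequence, $V_n\to V$ locally uniformly in $\overline{\R^2_+}$. The limit is a weak, hence smooth, solution of the problem in Lemma \ref{class} with $K_0=K(p)$ and $h_0=h(p)$. By \eqref{vV} it satisfies $-C-4\log|w+i|\le V\le2$.

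If $V+4\log|w+i|$ were bounded, Lemma \ref{remove} would show that $v_n$ is uniformly bounded from above. Then $m(u_n)=m(v_n)$ would be bounded, contrary to \eqref{div}. So the second alternative of Lemma \ref{class} holds. It gives $p\in\cN$ and $\int_{\R^2_+}e^V=+\infty$, so the area of $B_r(p)$ diverges.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}\label{s4}

We keep the assumption \eqref{div}. Suppose that $\chi$ and $X$ are as in \eqref{poh}, and that
\begin{equation}\label{cut}
\operatorname{supp}\nabla\chi\cap\cS=\emptyset .
\end{equation}
Then $u_n\le t$ near $\operatorname{supp}\nabla\chi$, for some $t$. By Lemma \ref{basic} c), on this set $u_n-\av{u_n^t}$ is bounded and $\nabla u_n$ is bounded in $L^2$. Since $\int_{\pD}\chi_\tau=0$, identities \eqref{poh} and \eqref{test} give
\begin{align}
\int_\D\chi\,(X\cdot\nabla K_n)e^{u_n}+2\int_{\pD}\chi\,(h_n)_\tau e^{u_n/2}&=O(1),\label{I1}\\
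\int_\D\chi K_ne^{u_n}+\int_{\pD}\chi h_ne^{u_n/2}&=O(1).\label{I2}
\end{align}
The main difficulty is to find cutoffs that satisfy \eqref{cut}.

\begin{proposition}\label{nodal}
$\cS\cap\D\subset\cZ_1$.
\end{proposition}

\begin{proof}
Suppose that $p=(x_0,y_0)\in\cS\cap\D$ is not in $\cZ_1$. By Proposition \ref{profile}, $K(p)=0$, so $\nabla K(p)\neq0$. After a rotation, there is an open rectangle $Q\Subset\D$ centered at $p$ in which $K_y\ge c>0$. We may assume that the zero set of $K$ in $Q$ is a $C^1$ graph $y=\gamma(x)$ joining the two vertical sides. By Proposition \ref{profile}, $\cS\cap\overline Q$ lies on this graph.

\medskip
\emph{Step 1: $\cS$ contains no arc of the graph.} Suppose that $E=\{(x,\gamma(x)):a\le x\le b\}\subset\cS$, with $a<b$. Let
$$\Omega=\{(x,y)\in Q:\ a<x<b,\ y>\gamma(x)\}.$$
Fix $z_0\in\Omega$, and let $\omega$ be the harmonic measure of $\Omega$ at $z_0$. It has no atoms, and $\omega(E)>0$. Since $K>0$ in $\Omega$, the point $z_0$ is not in $\cS$.

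Pass to a subsequence for which $\mu_n^t$ converges weakly for every integer $t\ge0$. Let $E'$ be obtained from $E$ by removing the countably many atoms of the limit measures. Lemma \ref{lower} with $t=0$ shows that $u_n^0\ge-1$ on a fixed ball. By the $L^1$ bound in Lemma \ref{basic} b), $\av{u_n^0}$ is bounded from below. Consequently
$$u_n^t\ge u_n^0\ge-C_0\quad\text{in }\oD,\text{ for all }t\ge0,$$
with $C_0>0$ independent of $n$ and $t$.

Fix an integer $t\ge1$. In $\Omega$ we have $K_n\ge-o(1)$, and so $-\Delta u_n^t\ge-o(1)$. Therefore
$$u_n(z_0)\ge u_n^t(z_0)\ge\int_{\partial\Omega}u_n^t\,d\omega-o(1).$$
By Lemma \ref{lower}, $\liminf u_n^t\ge t-1$ at every point of $E'$. Fatou's lemma gives $\liminf u_n(z_0)\ge(t-1)\,\omega(E)-C_0$. Since $t$ is arbitrary, $z_0\in\cS$, a contradiction.

\medskip
\emph{Step 2.} By Step 1 there are $a<x_0<b$ such that $(a,\gamma(a))$ and $(b,\gamma(b))$ lie in $Q\setminus\cS$. The boundary of the rectangle $Q'=Q\cap\{a<x<b\}$ does not meet $\cS$. So there is $\chi\in C_c^\infty(Q')$, with $0\le\chi\le1$, which equals $1$ near $\cS\cap Q'$. It satisfies \eqref{cut}. Taking $X=(0,1)$ in \eqref{I1}, we get $\int_\D\chi e^{u_n}\le C$. This contradicts Proposition \ref{profile}.
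\end{proof}

\begin{proposition}\label{bdry}
$\cS\cap\pD\subset\cZ_2\cup\cZ_3$.
\end{proposition}

\begin{proof}
Suppose that $p\in\cS\cap\pD$ is not in $\cZ_2\cup\cZ_3$. By Proposition \ref{profile}, $p\in\cN$. Consider the matrix
$$J=\begin{pmatrix}K_\tau(p)&2h_\tau(p)\\K(p)&h(p)\end{pmatrix}.$$
We claim that $\det J\ne0$ and that $p$ is isolated in $\cS$.

If $K(p)<0$, then $h(p)=\sqrt{-K(p)}$ and $\det J=h(p)(h^2+K)_\tau(p)\ne0$. Near $p$, the set $\cN$ consists of boundary zeros of $h^2+K$. Since $p$ is a simple zero, it is isolated in $\cN$.

If $K(p)=0$, then $\det J=h(p)K_\tau(p)\ne0$. At boundary points near $p$, other than $p$, we have $K\ne0$ and $h^2+K>0$, so they are not in $\cN$. At interior points near $p$ we have $\nabla K\ne0$, so they are not in $\cS$, by Proposition \ref{nodal}. This proves the claim.

For small $r$, take $0\le\chi\le1$ supported in $B_r(p)$ and equal to $1$ near $p$. Then \eqref{cut} holds. Put $A_n=\int_\D\chi e^{u_n}$ and $L_n=\int_{\pD}\chi e^{u_n/2}$. By \eqref{I1} with $X=iz$ and by \eqref{I2}, for large $n$,
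$$\Big|J\binom{A_n}{L_n}\Big|\le\sigma(r)(A_n+L_n)+C_r,$$
where $\sigma(r)\to0$ as $r\to0$. Fixing $r$ small, we find that $A_n$ is bounded. This contradicts Proposition \ref{profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Up to a subsequence, the mass is bounded or tends to $+\infty$. In the first case Theorem A gives (A). In the second case Propositions \ref{profile}, \ref{nodal} and \ref{bdry} give (B).
\end{proof}

\section{Compactness and existence}\label{s5}

\subsection{Proof of Theorem \ref{compact}}

Write $A_n=\int_\D e^{u_n}$ and $L_n=\int_{\pD}e^{u_n/2}$. Under (H1), the mass is bounded by Theorem \ref{main}.

Under (H2) we use the classical comparison argument of Heintze and Karcher \cite{HK}. There are constants $\eta>\lambda\ge0$ with $K_n\ge-\lambda^2$ and $h_n\ge\eta$ for large $n$. By approximation in $C^2$ we may assume that the metric is smooth. The normal geodesics from the boundary cover the disk before they reach their cut points. Along each of them, the logarithmic derivative $j$ of the Jacobian satisfies
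$$j'=-K_n-j^2\le\lambda^2-j^2,\qquad j(0)=-h_n\le-\eta .$$
Hence $j\le-\eta$, and the Jacobian at distance $s$ is at most $e^{-\eta s}$. This gives $A_n\le L_n/\eta$. By \eqref{GB}, $2\pi\ge(\eta-\lambda^2/\eta)L_n$, so the mass is bounded.

Under (H3), $u_n$ is harmonic. By Lemma \ref{basic} b) and Jensen's inequality,
$$\|u_n-\av{u_n^0}\|_{L^1(\pD)}\le C+\int_{\pD}u_n^+\le C\ell_n,\qquad\ell_n:=\log(2+L_n).$$
So each Taylor coefficient of the holomorphic function $F_n=2z\,\partial_zu_n$ is $O(\ell_n)$. On $\pD$ we have $F_n=\partial_\nu u_n-i\partial_\tau u_n$. For a fixed real trigonometric polynomial $\varphi$, the boundary condition gives
\begin{align*}
2\int_{\pD}\varphi h_ne^{u_n/2}&=\int_{\pD}\varphi\,(2+\operatorname{Re}F_n)=O(\ell_n),\\
4\int_{\pD}(\varphi h_n)_\tau e^{u_n/2}&=\int_{\pD}\varphi\operatorname{Im}\big(2F_n+\tfrac12F_n^2\big)=O(\ell_n^2),
\end{align*}
because only finitely many coefficients of $F_n$ enter these integrals. Applying the first estimate to $\varphi_\tau$, we also get $\int_{\pD}\varphi\,(h_n)_\tau e^{u_n/2}=O(\ell_n^2)$. Since $h^2+h_\tau^2>0$, there are trigonometric polynomials with $\varphi_1h+\varphi_2h_\tau\ge2$. It follows that $L_n\le C\log^2(2+L_n)$, so $L_n$ is bounded. Carleman's inequality $4\pi A_n\le L_n^2$ for flat metrics \cite{Car} bounds the area.

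Assume now in addition that $\nabla\Phi\ne0$ on $\Gamma_+$. By Theorem A no subsequence blows up, so $u_n\le t$ for some $t$. By Lemma \ref{basic} c), $u_n-\av{u_n}$ is bounded in $L^\infty$ and in $W^{1,4}$. By \eqref{GB}, $\av{u_n}$ is bounded from below. Schauder estimates complete the proof.\qed

\subsection{Proof of Theorem \ref{exist}}

Call a pair $(K,h)$ \emph{admissible} if it satisfies (H1) or (H2), $\Gamma_+=\pD$, and $\nabla\Phi\ne0$ on $\pD$. Admissible pairs form an open set.

Let $Y=\{v\in H^1(\D):\int_\D v=0\}$. For $(v,c)\in Y\times\R$ define $S(v,c)\in Y$ by
$$\int_\D\nabla S(v,c)\cdot\nabla\varphi=2\int_\D Ke^{v+c}\varphi+\int_{\pD}\big(2he^{(v+c)/2}-2\big)\varphi\qquad\forall\varphi\in Y,$$
and set
$$\mathcal F(v,c)=\Big(v-S(v,c),\ \int_\D Ke^{v+c}+\int_{\pD}he^{(v+c)/2}-2\pi\Big).$$
By the Moser--Trudinger inequalities, $\mathcal F$ is a compact perturbation of the identity. Its zeros correspond to the solutions $u=v+c$ of \eqref{P}. By Theorem \ref{compact}, its degree $d(K,h)$ on large balls is well defined for admissible pairs, and is constant along paths of admissible pairs. In particular, we may assume that $K$ and $h$ are smooth. We shall prove that $d(K,h)$ equals, up to sign, the degree of $\nabla\Phi/|\nabla\Phi|$.

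We use that $\Phi$ is the larger root of $\Phi^2-2H\Phi=K$. A positive root is the larger one, and is simple, exactly when $\Phi^2+K>0$. Differentiating,
\begin{equation}\label{dPhi}
2(\Phi-H)\nabla\Phi=\nabla K+2\Phi\nabla H .
\end{equation}

\medskip
\emph{Step 1: making $h$ large.} For $t\ge0$ define on $\pD$
$$\phi_t=\Phi+t,\qquad h_t=\frac{\phi_t^2-K}{2\phi_t},\qquad b_t=2(\phi_t-h_t)\Phi_\nu-2\phi_t\,\partial_\nu H_t-K_\nu ,$$
where $H_t$ is the harmonic extension of $h_t$. Then $h_0=h$, and $b_0=0$ by \eqref{dPhi}. Since $\phi_t^2+K>0$, the function $h_t$ increases with $t$, and it tends to $+\infty$. Let $\lambda=(1+\max|K|)^{1/2}$, and fix $t_1$ such that $h_{t_1}>2\lambda$ and $\phi_{t_1}>\lambda$.

Given $\delta>0$, take a smooth function $\xi$ on $[0,1]$, vanishing on $[0,1-\delta]$, with $\xi(1)=0$, $\xi'(1)=1$ and $|\xi|\le\delta$. For $t\in[0,t_1]$ set
$$K_t(z)=K(z)+\xi(|z|)\,b_t(z/|z|).$$
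The function $\Phi_t$ associated with $(K_t,h_t)$ equals $\phi_t$ on $\pD$, and $\Gamma_+=\pD$ for this pair. By \eqref{dPhi} and the choice of $b_t$, we have $\nabla\Phi_t=\nabla\Phi$ on $\pD$.

The function $K_t-K$ and its angular derivative $\partial_\vartheta(K_t-K)$ are $O(\delta)$. Take $\delta$ small, so that in particular $K_t\ge-\lambda^2$. If $(K,h)$ satisfies (H2), so does $(K_t,h_t)$.

If $(K,h)$ satisfies (H1), then $|K|+|\partial_\vartheta K|\ge c>0$ on a fixed collar of $\pD$. For small $\delta$, $K_t$ satisfies the same bound with $c/2$, and $K_t=K$ outside the collar. Hence $\cZ_1=\emptyset$ for $(K_t,h_t)$. Since $\Gamma_+=\pD$, also $\cZ_2=\cZ_3=\emptyset$. In both cases the path is admissible.

\medskip
\emph{Step 2: making $K$ positive.} We use the homotopy of \cite{Ruiz}. Choose a smooth function $\tilde K>\lambda^2$ on $\oD$ that equals $\Phi_{t_1}^2$ near $\pD$, and consider
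$$(K^s,h^s)=\big(sK_{t_1}+(1-s)\tilde K,\ sh_{t_1}\big),\qquad s\in[0,1].$$
Near $\pD$ we have $\Phi_{t_1}^2-2sH_{t_1}\Phi_{t_1}=K^s$ and $\Phi_{t_1}^2+K^s>0$. So the associated function is $\Phi_{t_1}$ for every $s$. For $s\le1/2$ we have $K^s>0$, so (H1) holds. For $s\ge1/2$ we have $K^s\ge-\lambda^2$ and $h^s>\lambda$, so (H2) holds. Thus $d(K,h)=d(\tilde K,0)$. On $\pD$, $\nabla\tilde K$ is a positive multiple of $\nabla\Phi$.

\medskip
\emph{Step 3.} For the pair $(\tilde K,0)$ put $c(v)=\log\big(2\pi/\int_\D\tilde Ke^v\big)$ and $T(v)=S(v,c(v))$. Ruiz proved in \cite[Section 2]{Ruiz} that if $0<\tilde K\in C^2(\oD)$ and $\nabla\tilde K\neq0$ on $\pD$, then on large balls of $Y$
$$\deg_{LS}(I-T)=\pm\deg_B(\nabla\tilde K,\D,0).$$
The second component of $\mathcal F$ has the sign of $c-c(v)$. So we can deform it linearly into $c-c(v)$, and then deform $S(v,c)$ linearly into $T(v)$, without changing the set of zeros. Finally, the maps $(v-T(v),\,c-s\,c(v))$, $s\in[0,1]$, have uniformly bounded zeros. Hence $d(\tilde K,0)=\deg_{LS}(I-T)\ne0$, and \eqref{P} has a solution.\qed

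\section{Appendix}

We show that each of the three parts of $\cZ$ occurs in alternative (B).

\medskip
\emph{The set $\cZ_1$.} Let $K_n=\frac1n-|z|^2$ and $h_n=0$, so that $\cZ=\cZ_1=\{0\}$. Consider
$$\frac12\int_\D|\nabla w|^2-4\pi\log\int_\D K_ne^w$$
on the nonempty set of radial functions $w\in H_0^1(\D)$ with $\int_\D K_ne^w>0$. Moser's inequality \cite{Moser}, $\log\int_\D e^w\le\frac1{16\pi}\int_\D|\nabla w|^2+C$, shows that this functional is coercive and has a minimizer. Adding a constant, we obtain a radial function $u_n$ with $-\Delta u_n=2K_ne^{u_n}$ and $\int_\D K_ne^{u_n}=2\pi$. By symmetry $\partial_\nu u_n=-2$, so $u_n$ solves \eqref{Pn}. Its area is at least $2\pi n$, and Theorem \ref{main} gives $\cS=\{0\}$. So interior blow-up does occur once the mass bound is dropped. A similar phenomenon on surfaces of higher genus was found in \cite{BGS}.

\medskip
\emph{The set $\cZ_2$.} The solution \eqref{bubble} has area $4\pi/(\phi^2+k)$. Take $K_n=1/n$ and $h_n=-1$. Then $\phi\to0$ and the area diverges. If $a_n$ tends to a point $p\in\pD$ fast enough, then $\cS=\{p\}\subset\cZ_2$.

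\medskip
\emph{The set $\cZ_3$.} Take $K_n=-1$, $h_n=1+1/n$ and $a_n=0$ in \eqref{bubble}. Then $\phi\to1$, the area diverges, and $\cS=\pD=\cZ_3$.

\begin{thebibliography}{99}

\bibitem{BMP} L. Battaglia, M. Medina, A. Pistoia, \emph{Large conformal metrics with prescribed Gaussian and geodesic curvatures}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2006.12900.

\bibitem{BGS} F. Borer, L. Galimberti, M. Struwe, \emph{``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus}, Comment. Math. Helv. 90 (2015), 407--428.

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{Car} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. 9 (1921), 154--160.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky, P. Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

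\bibitem{CL} W. Chen, C. Li, \emph{A priori estimates for prescribing scalar curvature equations}, Ann. of Math. 145 (1997), 547--564.

\bibitem{DLR} F. De Marchis, R. L\'opez-Soriano, D. Ruiz, \emph{Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials}, J. Math. Pures Appl. 115 (2018), 237--267.

\bibitem{GM} J. A. G\'alvez, P. Mira, \emph{The Liouville equation in a half-plane}, J. Differential Equations 246 (2009), 4173--4187.

\bibitem{HK} E. Heintze, H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 11 (1978), 451--470.

\bibitem{JLMR} A. Jevnikar, R. L\'opez-Soriano, M. Medina, D. Ruiz, \emph{Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Anal. PDE 15 (2022), no. 8; arXiv:2004.14680.

\bibitem{LLLZ} J. Li, L. Liu, Y. Liu, M. Zhu, \emph{On the existence problem for a double mean field equation and its application to prescribed curvature problems}, arXiv:2610.17571.

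\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{LMR} R. L\'opez-Soriano, A. Malchiodi, D. Ruiz, \emph{Conformal metrics with prescribed Gaussian and geodesic curvatures}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022); arXiv:1806.11533.

\bibitem{LRR} R. L\'opez-Soriano, F. J. Reyes-S\'anchez, D. Ruiz, \emph{Conformal metrics on the disk with prescribed negative Gaussian curvature and boundary geodesic curvature}, arXiv:2602.15471.

\bibitem{Moser} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{Ruiz} D. Ruiz, \emph{Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Math. Ann. (2024); arXiv:2108.12815.

\bibitem{Struwe} M. Struwe, \emph{The prescribed curvature flow on the disc}, preprint (2024).

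\end{thebibliography}

\end{document}
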